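\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The Belkale--Kumar product in the $K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} We lift the Belkale--Kumar product from the cohomology of $G/P$ to its Grothendieck ring, for every complex semisimple group $G$ and every parabolic subgroup $P$. The structure constants of the lift factor along every projection $G/P\to G/Q$. In cohomology this factorization is due to Richmond and Ressayre. For $G/B$ we prove a sharp bound on the degree of the $K$-theoretic terms of a Schubert product, and we compute all the structure constants attaining it. The nonzero ones are, up to sign, products of entries of the Cartan matrix. This extends the multiplicity one theorem of Francone--Ressayre to $K$-theory.

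\section{Introduction}

Let $G$ be a connected complex semisimple group with Borel subgroup $B$, Weyl group $W$, positive roots $R^+$, simple roots $\{\alpha_i\}_{i\in I}$ and Cartan matrix $(a_{ij})$. Let $P\supset B$ be a parabolic subgroup, and let $W^P$ be the set of shortest representatives of the cosets in $W/W_P$. For $w\in W^P$, let $X_w\subset G/P$ be the Schubert variety of dimension $l(w)$ and $X^w$ the opposite Schubert variety. The Grothendieck ring $K(G/P)$ has the two bases $\cO^w:=[\cO_{X^w}]$ and $\xi^w:=[\cO_{X^w}(-\partial X^w)]$. Write
\[
\cO^u\cdot\cO^v=\sum_{w\in W^P}c_{u,v}^w\,\cO^w,\qquad
\xi^u\cdot\xi^v=\sum_{w\in W^P}d_{u,v}^w\,\xi^w .
\]
When $l(w)=l(u)+l(v)$, both coefficients equal the structure constant of $H^*(G/P)$ in the Schubert basis $\{\sigma^w\}$.

Belkale--Kumar \cite{BK} defined a degenerate product on $H^*(G/P)$ by discarding those structure constants which are not Levi-movable. Richmond \cite{Ri} and Ressayre \cite{Re1} showed that the remaining constants factor along the projections $G/P\to G/Q$. Francone--Ressayre \cite{FR} showed that for $G/B$ the nonzero ones all equal $1$. We extend these three results to $K$-theory, where $l(w)$ may exceed $l(u)+l(v)$ and the relevant intersections have positive dimension.

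Let $\Phi_w:=R^+\cap w^{-1}(-R^+)$ be the inversion set of $w$. For a root $\beta$, let $\hgt_P(\beta)$ be the sum of its coefficients on the simple roots outside the Levi subgroup of $P$. Put
\[
\delta_P(w):=\sum_{\beta\in\Phi_w}\bigl(\hgt_P(\beta)-1\bigr),\qquad w\in W^P .
\]
Given a parabolic subgroup $Q\supset P$, write $w=w'w''$ with $w'\in W^Q$ and $w''\in W_Q\cap W^P$. Then $w'$ indexes a Schubert variety in $G/Q$, and $w''$ indexes one in the flag variety $Q/P$.

\begin{theorem}\label{main}
Let $u,v,w\in W^P$.
\begin{enumerate}
\item[(A)] If $c_{u,v}^w\neq0$ or $d_{u,v}^w\neq 0$, then $\delta_P(w)\geq\delta_P(u)+\delta_P(v)$. Hence
\[
\cO^u\odot\cO^v:=\sum_{\delta_P(w)=\delta_P(u)+\delta_P(v)}c_{u,v}^w\,\cO^w
\]
is a commutative and associative product. Its terms with $l(w)=l(u)+l(v)$ form the Belkale--Kumar product.
\item[(B)] If $\delta_P(w)=\delta_P(u)+\delta_P(v)$, then for every parabolic $Q\supset P$,
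\[
c_{u,v}^w=c_{u',v'}^{w'}(G/Q)\;c_{u'',v''}^{w''}(Q/P),\qquad
d_{u,v}^w=d_{u',v'}^{w'}(G/Q)\;d_{u'',v''}^{w''}(Q/P).
\]
\end{enumerate}
\end{theorem}

For cominuscule $P$ we have $\delta_P=0$, so $\odot$ is the usual product. For $P=B$ the inequality in (A) can be strengthened for the constants $c_{u,v}^w$, and there is a closed formula in the case of equality. Write $\hgt=\hgt_B$ and put
\[
\epsilon(w):=\sum_{\beta\in\Phi_w}\bigl(\hgt(\beta)-2\bigr).
\]

\begin{theorem}\label{full}
Let $P=B$ and $u,v,w\in W$.
\begin{enumerate}
\item[(A)] If $c_{u,v}^w\ne0$, then $\epsilon(w)\geq\epsilon(u)+\epsilon(v)$. If moreover equality holds, then
\begin{equation}\label{decomp}
\Phi_w=\Phi_u\sqcup\Phi_v\sqcup S\quad\text{for a set $S$ of roots of height two.}
\end{equation}
\item[(B)] Assume \eqref{decomp}. If $\alpha_i,\alpha_j\in\Phi_w$ for every $\alpha_i+\alpha_j\in S$, then
\[
c_{u,v}^w=\prod_{\alpha_i+\alpha_j\in S}(-a_{ij}a_{ji}).
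\]
Otherwise $c_{u,v}^w=0$.
\end{enumerate}
\end{theorem}

The case $S=\varnothing$ of (B) is the theorem of \cite{FR}, which our proof uses. We also show that one implication of the factorization holds without the hypothesis on $\delta_P$.

\begin{theorem}\label{vanish}
Let $P\subset Q$ and $u,v,w\in W^P$. Assume that $\sigma^{u''}\sigma^{v''}\cap[X_{w''}]\neq0$ in $H_*(Q/P)$. If $c_{u'',v''}^{w''}(Q/P)=0$, then $c_{u,v}^w=0$.
\end{theorem}

Following Brion \cite{Br}, we express each structure constant as the Euler characteristic of a boundary ideal sheaf on an intersection of general translates of Schubert varieties. The inequalities come from filtering the tangent space by $P$-submodules. This method is due to Belkale--Kumar \cite{BK} and Ressayre \cite{Re2}; for other constructions of the cohomological product see \cite{EG,PS}. The new geometric point is Proposition \ref{split}: in the case of equality, each component of the intersection is a direct product, compatibly with its boundary. Theorem \ref{vanish} also uses Brion's vanishing theorem, a consequence of Kawamata--Viehweg vanishing.

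Theorem \ref{main} reduces the computation of $\odot$ to maximal parabolic subgroups. We do not give a rule for that case. In type $A$, Corollary \ref{formula} expresses the constants of $\odot$ through cohomological intersection numbers and the Grassmannian coefficients computed by Buch \cite{Bu}.

\section{Notation}\label{notation}

We work over $\mathbb{C}$. Let $I_P\subset I$ index the simple roots outside the Levi subgroup $L_P$ of $P$, and let $R_P$ be the set of positive roots outside $L_P$. Let $w_0$ and $w_{0,P}$ be the longest elements of $W$ and $W_P$. For $w\in W^P$ we have $\Phi_w\subset R_P$, and we put
\[
C_w:=BwP/P,\qquad \partial X_w:=X_w\setminus C_w,\qquad w^\vee:=w_0ww_{0,P},
\]
\[
\cO_w:=[\cO_{X_w}],\qquad \xi_w:=[\cO_{X_w}(-\partial X_w)].
\]
Boundaries carry the reduced structure, and $\cO_Y(-D)$ denotes the ideal sheaf of $D$ in $Y$. Since $X^w=w_0X_{w^\vee}$, we have $\cO^w=\cO_{w^\vee}$ and $\xi^w=\xi_{w^\vee}$. Also $\Phi_{w^\vee}=R_P\setminus w_{0,P}\Phi_w$.

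To $u,v,w\in W^P$ we attach the triple
\[
\bw=(w_1,w_2,w_3):=(u^\vee,v^\vee,w).
\]
For a $W_P$-stable subset $A\subset R_P$, define
\begin{equation}\label{excess}
e_A:=|A|-\sum_{j=1}^3|A\setminus\Phi_{w_j}|
=|A\cap\Phi_w|-|A\cap\Phi_u|-|A\cap\Phi_v|.
\end{equation}
This is additive in $A$. We write $e(\bw):=e_{R_P}=l(w)-l(u)-l(v)$.

Let $Q\supset P$. Decomposing each $w_j$ gives triples $\bw'$ for $G/Q$ and $\bw''$ for $Q/P$. Since $u^\vee=(w_0u'w_{0,Q})(w_{0,Q}u''w_{0,P})$, these are the triples attached to $(u',v',w')$ and $(u'',v'',w'')$. From $\Phi_w=\Phi_{w''}\sqcup (w'')^{-1}\Phi_{w'}$ we get
\begin{equation}\label{basefiber}
e(\bw')=e_{R_Q},\qquad e(\bw'')=e_{R_P\setminus R_Q}.
\end{equation}

A set of roots is \emph{closed} if it contains every root which is a sum of two of its elements. We use two standard facts about inversion sets.
\begin{enumerate}
\item[(I1)] A subset of $R^+$ is an inversion set if and only if it and its complement in $R^+$ are closed \cite[Proposition 5.10]{Ko}.
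\item[(I2)] If $\Phi_x\subset\Phi_y$, then $y=xs_{\beta_1}\cdots s_{\beta_m}$ for some ordering $\beta_1,\dots,\beta_m$ of $\Phi_y\setminus\Phi_x$.
\end{enumerate}
For (I2), take a saturated chain from $x$ to $y$ in the left weak order. A step $z\mapsto s_iz$ adds the inversion $\beta=z^{-1}\alpha_i$, and $s_iz=zs_\beta$.

\section{Identification of the structure constants}

For $J\subset\{1,2,3\}$, put
\[
\chi_J(\bw):=\chi\Bigl(G/P,\ \prod_{j\in J}\xi_{w_j}\prod_{j\notin J}\cO_{w_j}\Bigr).
\]
We have $\chi(\cO^x\cdot\xi_y)=\chi(\xi^x\cdot\cO_y)=\delta_{x,y}$ by \cite[Proposition 2.1]{GK}. Hence
\begin{equation}\label{identify}
c_{u,v}^w=\chi_{\{3\}}(\bw),\qquad d_{u,v}^w=\chi_{\{1,2\}}(\bw).
\end{equation}

\begin{defn}
For $g=(g_1,g_2,g_3)\in G^3$, let $Z=Z(\bw,g):=\bigcap_j g_jX_{w_j}$. If $Y$ is a union of components of $Z$, let
\[
\partial_JY:=Y\cap\bigcup_{j\in J}g_j\partial X_{w_j},\qquad
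\chi_J(Y):=\chi\bigl(Y,\cO_Y(-\partial_JY)\bigr).
\]
Finally, let $\cZ(\bw):=\{(g,x)\in G^3\times G/P: x\in Z(\bw,g)\}$.
\end{defn}

The variety $\cZ(\bw)$ is a bundle over $G/P$ with fiber $\prod_j\overline{Pw_j^{-1}B}$. So it is irreducible and normal. The next lemma collects standard consequences of transversality; compare \cite[\S1]{Br}.

\begin{lemma}\label{general}
The following hold for general $g\in G^3$.
\begin{enumerate}
\item[(a)] The scheme $Z$ is either empty or normal of pure dimension $e(\bw)$. The cells $g_jC_{w_j}$ meet transversally, in a dense subset of $Z$.
\item[(b)] $\chi_J(\bw)=\chi_J(Z)$.
\item[(c)] A dense open subset of $\cZ(\bw)$, fixed in advance, meets $\{g\}\times Z$ in a dense subset.
\item[(d)] All components $Y$ of $Z$ have the same $\chi_J(Y)$, and the same degree with respect to a given line bundle on $G/P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Kleiman's theorem \cite{Kl} and the normality of the general fiber of $\cZ(\bw)\to G^3$.

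For (b), let $V=\prod_jX_{w_j}\subset(G/P)^3$. Let $D\subset V$ be the reduced locus where the $j$th coordinate lies in $\partial X_{w_j}$ for some $j\in J$. The class in the definition of $\chi_J(\bw)$ is the pull-back of $[\cO_V]-[\cO_D]$ to the diagonal. General translates of $V$ and $D$ are Tor-independent of the diagonal \cite{MS}. They meet it in reduced schemes, because the corresponding incidence schemes over $G^3$ are reduced and the characteristic is zero. These intersections are $Z$ and $\partial_JZ$.

For (c), the complement of the open subset has dimension less than $\dim G^3+e(\bw)$. So its general fiber over $G^3$ is empty or of dimension less than $e(\bw)$.

For (d), since $\cZ(\bw)$ is irreducible, the components of the geometric generic fiber over $G^3$ are Galois conjugate, together with their boundaries. They therefore have the same invariants. Generic flatness transfers this to general $g$.
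\end{proof}

\section{Proof of part (A) of Theorem \ref{main}}

Call $A\subset R_P$ an \emph{ideal} if $\bigoplus_{\beta\in A}\mf{g}_\beta$ is stable under $P$. Examples are the sets $R_Q$ for $Q\supset P$ and the sets
\[
A_k:=\{\beta\in R_P:\hgt_P(\beta)\geq k\},\qquad k\geq1 .
\]
Unions and intersections of ideals are ideals.

\begin{lemma}\label{ideal}
If the general intersection $Z$ is nonempty, then $e_A\geq0$ for every ideal $A$.
\end{lemma}

\begin{proof}
After a translation, we may assume that the three cells meet transversally at the base point of $G/P$. Then $g_jC_{w_j}=p_jw_j^{-1}C_{w_j}$ for some $p_j\in P$. The tangent spaces at the base point to $G/P$ and to $w_j^{-1}C_{w_j}$ are
\[
E=\mf{g}/\mf{p}=\bigoplus_{\beta\in R_P}\mf{g}_{-\beta},\qquad
E_j=\bigoplus_{\beta\in\Phi_{w_j}}\mf{g}_{-\beta}.
\]
Transversality says that $E\to\bigoplus_jE/p_jE_j$ is surjective. The subspace $F=\bigoplus_{\beta\in R_P\setminus A}\mf{g}_{-\beta}$ of $E$ is the annihilator of $\bigoplus_{\beta\in A}\mf{g}_\beta$ under the Killing form, so it is $P$-stable. Hence
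\[
E/F\longrightarrow\bigoplus_jE/p_j(F+E_j)
\]
is surjective. Comparing dimensions gives $|A|\geq\sum_j|A\setminus\Phi_{w_j}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(A)]
If one of the two constants is nonzero, then $Z\ne\varnothing$ by \eqref{identify} and Lemma \ref{general}(b). Thus
\begin{equation}\label{defect}
\delta_P(w)-\delta_P(u)-\delta_P(v)=\sum_{k\geq2}e_{A_k}\geq0 .
\end{equation}
So the spans of $\{\cO^w:\delta_P(w)\geq m\}$ form a multiplicative filtration of $K(G/P)$, and $\odot$ is the product of the associated graded ring.

Now suppose that $l(w)=l(u)+l(v)$ and $c_{u,v}^w\neq0$. For $i\in I_P$, let $n_i$ be the coefficient of $\alpha_i$ in
\[
\sum_{\beta\in\Phi_w}\beta-\sum_{\beta\in\Phi_u}\beta-\sum_{\beta\in\Phi_v}\beta .
\]
The Belkale--Kumar product retains $c_{u,v}^w$ exactly when all the $n_i$ vanish. For each $k\geq1$, the roots whose $\alpha_i$-coefficient is at least $k$ form an ideal, so $n_i\geq0$ by Lemma \ref{ideal}. Since $\sum_in_i$ equals the left side of \eqref{defect}, the last assertion follows.
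\end{proof}

\begin{lemma}\label{zero}
Assume $Z\neq\varnothing$ and $\delta_P(w)=\delta_P(u)+\delta_P(v)$. Then $e_A=0$ for every ideal $A\subset A_2$.
\end{lemma}

\begin{proof}
By \eqref{defect} and Lemma \ref{ideal}, $e_{A_k}=0$ for all $k\geq2$. Fix such a $k$, and split $A_k\setminus A_{k+1}$ into the part $M$ inside $A$ and the part $N$ outside $A$.

The root spaces of $M$ span an $L_P$-module. So do those of $N$, since $L_P$ is reductive and each root occurs with multiplicity one. The nilradical of $\mf{p}$ raises $\hgt_P$, so $M\cup A_{k+1}$ and $N\cup A_{k+1}$ are ideals. Hence $e_M\geq0$ and $e_N\geq0$. Their sum is $e_{A_k}-e_{A_{k+1}}=0$, so $e_M=0$. Now sum over $k$.
\end{proof}

\section{Study of the projection $G/P\to G/Q$}

Fix $Q\supset P$ and let $\pi:G/P\to G/Q$ be the projection. It maps $Z=Z(\bw,g)$ into $Z':=Z(\bw',g)$.

\begin{proposition}\label{fiber}
For general $g$, there is a dense open subset $V\subset Z'$, contained in $\bigcap_jg_jC_{w_j'}$, with the following property. For each $z\in V$, an element of $G$ carries the pair
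\[
\bigl(Z\cap\pi^{-1}(z),\ \partial_JZ\cap\pi^{-1}(z)\bigr)
\]
onto $(Z'',\partial_JZ'')$, where $Z''\subset Q/P$ is a general intersection for $\bw''$.

If $Z'$ and the general $Z''$ are nonempty, then $Z$ is nonempty and each of its components maps onto a component of $Z'$.
\end{proposition}

\begin{proof}
Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. For $y\in W^Q$, put $U_y=U\cap yU^-y^{-1}$. The map $(a,x)\mapsto ayx$ is an isomorphism $U_y\times Q/P\to\pi^{-1}(C_y)$, and it carries $U_y\times C_t$ onto $C_{yt}$ for $t\in W_Q\cap W^P$. Taking closures inside $\pi^{-1}(C_y)$, we obtain
\begin{equation}\label{slice}
(w_j')^{-1}X_{w_j}\cap Q/P=X_{w_j''},\qquad
(w_j')^{-1}\partial X_{w_j}\cap Q/P=\partial X_{w_j''}.
\end{equation}
Consider the map
\[
\theta:G\times Q^3\times B^3\to\cZ(\bw'),\qquad
(h,q,b)\mapsto\bigl((hq_j(w_j')^{-1}b_j)_j,\ hQ\bigr).
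\]
Its image is the dense set of pairs $(g,z)$ with $z\in\bigcap_jg_jC_{w_j'}$. If $(g,z)=\theta(h,q,b)$, then \eqref{slice} gives
\[
Z(\bw,g)\cap\pi^{-1}(z)=h\cdot\bigcap_jq_jX_{w_j''},
\]
and likewise for the boundaries. The image under $\theta$ of the open set where $q$ is general contains a dense open subset $\mathcal{V}$ of $\cZ(\bw')$. By Lemma \ref{general}(c), we may take $V=\{z:(g,z)\in\mathcal{V}\}$.

Suppose that $Z'$ and the general $Z''$ are nonempty. Then $Z\neq\varnothing$, and the inverse image of $\mathcal{V}$ in $\cZ(\bw)$ is a nonempty open set. By Lemma \ref{general}(c), each component $Y$ of $Z$ meets $\pi^{-1}(V)$. The fibers over $V$ have dimension $e(\bw'')$, so
\[
\dim\pi(Y)\geq e(\bw)-e(\bw'')=e(\bw').
\]
Thus $\pi(Y)$ is a component of $Z'$.
\end{proof}

\begin{corollary}\label{finitebase}
If $e(\bw')=0$, then $\chi_J(\bw)=\chi_J(\bw')\,\chi_J(\bw'')$.
\end{corollary}

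\begin{proof}
Here $Z'=V$ consists of $\chi_J(\bw')$ points, and the fiber over each of them contributes $\chi_J(\bw'')$.
\end{proof}

\section{Proof of part (B) of Theorem \ref{main}}

Let $\bar Q\supset P$ be the parabolic subgroup with $I_{\bar Q}=I_P\setminus I_Q$, so that $Q\cap\bar Q=P$. Let $\bar\pi:G/P\to G/\bar Q$ be the projection. Let $\bar w_j$ be the shortest element of $w_jW_{\bar Q}$, and put $\bar Z:=\bigcap_jg_jX_{\bar w_j}\subset G/\bar Q$.

\begin{proposition}\label{split}
Assume $\delta_P(w)=\delta_P(u)+\delta_P(v)$, and let $g$ be general. For each component $Y$ of $Z$, the images $Y'=\pi(Y)$ and $\bar Y=\bar\pi(Y)$ are components of $Z'$ and $\bar Z$. The map $(\pi,\bar\pi)$ is an isomorphism $Y\simeq Y'\times\bar Y$, under which
\begin{equation}\label{boundary}
\partial_JY=(\partial_JY'\times\bar Y)\cup(Y'\times\partial_J\bar Y).
\end{equation}
In particular, $\chi_J(Y)=\chi_J(Y')\,\chi_J(\bar Y)$.
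\end{proposition}

\begin{proof}
We have $R_Q\cup R_{\bar Q}=R_P$. A root in $R_Q\cap R_{\bar Q}$ involves two different simple roots indexed by $I_P$, so this ideal lies in $A_2$. By \eqref{basefiber} and Lemma \ref{zero},
\[
\dim Z'+\dim\bar Z=e_{R_Q}+e_{R_{\bar Q}}=e_{R_P}+e_{R_Q\cap R_{\bar Q}}=\dim Y .
\]
The map $(\pi,\bar\pi):G/P\to G/Q\times G/\bar Q$ is a closed embedding. It sends $Y$ into the irreducible variety $Y'\times\bar Y$, whose dimension is at most $\dim Z'+\dim\bar Z$. Hence it identifies $Y$ with $Y'\times\bar Y$, and both factors have the full dimensions $\dim Z'$ and $\dim\bar Z$.

Since $W_Q\cap W_{\bar Q}=W_P$, a coset of $W_P$ is determined by its images in $W/W_Q$ and $W/W_{\bar Q}$. Therefore
\[
C_{w_j}=\pi^{-1}(C_{w_j'})\cap\bar\pi^{-1}(C_{\bar w_j}),
\]
which gives \eqref{boundary}. Thus
\[
\cO_Y(-\partial_JY)=\cO_{Y'}(-\partial_JY')\boxtimes\cO_{\bar Y}(-\partial_J\bar Y),
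\]
and the K\"unneth formula applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(B)]
By \eqref{identify}, it suffices to prove that $\chi_J(\bw)=\chi_J(\bw')\chi_J(\bw'')$ for every $J$.

Fix a component $Y'$ of $Z'$ and a point $z\in Y'\cap V$. The varieties $Z$ and $Z'$ are normal, so the components of each are disjoint. By Proposition \ref{split}, the part of $Z$ over $Y'$ is a disjoint union, possibly empty, of products $Y'\times\bar Y_k$.

The fiber over $z$ is $\bigsqcup_k\{z\}\times\bar Y_k$. Since $z\notin\partial_JY'$, its boundary is $\bigsqcup_k\{z\}\times\partial_J\bar Y_k$. Proposition \ref{fiber} and Lemma \ref{general}(b) now give
\[
\sum_k\chi_J(\bar Y_k)=\chi_J(\bw'').
\]
So the part of $Z$ over $Y'$ contributes $\chi_J(Y')\chi_J(\bw'')$ to $\chi_J(Z)$. Summing over $Y'$ proves the identity.
\end{proof}

For $i\in I_P$, let $Q_i\supset P$ be given by $I_{Q_i}=I_P\setminus\{i\}$. Let $(u_i,v_i,w_i)$ be the triple $(u'',v'',w'')$ for $Q=Q_i$; in the next corollary the subscript $i$ always has this meaning. Put $e_i=l(w_i)-l(u_i)-l(v_i)$. Let $h_i=\sigma^{s_i}$ be the divisor class on $G/P$, and use the same letter for its restriction to $Q_i/P$.

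\begin{corollary}\label{formula}
Assume $\delta_P(w)=\delta_P(u)+\delta_P(v)$. If $\sigma^u\sigma^v\cap[X_w]=0$, then $c_{u,v}^w=0$. Otherwise
\[
c_{u,v}^w=\Bigl(\int_{X_w}\sigma^u\sigma^v\prod_{i\in I_P}h_i^{e_i}\Bigr)\,
\prod_{i\in I_P}\frac{c_{u_i,v_i}^{w_i}(Q_i/P)}{\int_{X_{w_i}}\sigma^{u_i}\sigma^{v_i}h_i^{e_i}},
\]
and the denominators are positive. The same holds for $d_{u,v}^w$.
\end{corollary}

In type $A$, every $Q_i/P$ is a Grassmannian.

\begin{proof}
The cap product is the class of $Z$, so it vanishes exactly when $Z$ is empty. Otherwise, let $Y$ be a component of $Z$ and let $Y_i$ be its image in $G/\bar Q_i$. By Propositions \ref{fiber} and \ref{split}, $Y_i$ is isomorphic to a component of a general intersection in $Q_i/P$, compatibly with the boundary and with $h_i$. So $\dim Y_i=e_i$. By Lemma \ref{general}(d), the $i$th fraction equals $\chi_J(Y_i)/\deg Y_i$, with $J$ as in \eqref{identify}.

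The roots involving at least two simple roots indexed by $I_P$ form an ideal in $A_2$. So $\sum_ie_i=\dim Y$ by Lemma \ref{zero}. As in the proof of Proposition \ref{split}, it follows that $Y\simeq\prod_iY_i$ and $\chi_J(Y)=\prod_i\chi_J(Y_i)$. Finally, $\int_Y\prod_ih_i^{e_i}=\prod_i\deg Y_i$. Sum over $Y$.
\end{proof}

\section{Proof of Theorem \ref{full}}

In this section $P=B$. We abbreviate $e_{\{\beta\}}$ to $e_\beta$.

\begin{proof}[Proof of Theorem \ref{full}(A)]
Suppose that $\alpha_i\notin\Phi_u\cup\Phi_v$. Then $\cO^u$ and $\cO^v$ are pulled back from $G/P_i$, where $P_i$ is the minimal parabolic subgroup attached to $\alpha_i$. So is their product, and hence $c_{u,v}^w\neq 0$ forces $\alpha_i\notin\Phi_w$. Thus $e_{\alpha_i}\leq0$ for all $i$. Together with Lemma \ref{ideal}, this gives
\[
\epsilon(w)-\epsilon(u)-\epsilon(v)=\sum_{k\geq3}e_{A_k}-\sum_{i\in I}e_{\alpha_i}\geq0 .
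\]
If equality holds, then $e_{\alpha_i}=0$ for all $i$, and $e_{A_k}=0$ for all $k\geq3$. For a root $\beta$ of height $k\geq2$, the set $A_{k+1}\cup\{\beta\}$ is an ideal, so $e_\beta\geq0$. For $k\geq3$, these numbers have sum $e_{A_k}-e_{A_{k+1}}=0$, so they all vanish. By \eqref{excess}, this is \eqref{decomp}.
\end{proof}

For the rest of the section, assume \eqref{decomp}. The three inversion sets
\[
\Psi_1=\Phi_u,\qquad\Psi_2=\Phi_v,\qquad\Psi_3=R^+\setminus\Phi_w
\]
partition $R^+\setminus S$. We say that a root in $\Psi_j$ has \emph{label} $j$. Regard $S$ as a set of edges of the Dynkin diagram, and let $K\subset I$ be the set of their endpoints.

\begin{lemma}\label{stars}
\begin{enumerate}
\item[(a)] If $\beta\in S$, $\gamma\in\Psi_j$ and $\beta+\gamma$ is a root, then $\beta+\gamma\in\Psi_j$.
\item[(b)] Distinct roots of $S$ are orthogonal, and neither their sum nor their difference is a root.
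\item[(c)] The two ends of an edge of $S$ have different labels. The simple roots in each connected component of the subdiagram on $K$ carry exactly two labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\in S$ and $\gamma\in R^+$, and suppose that $\beta+\gamma$ is a root. It has height at least three, so it lies in some $\Psi_k$. By (I1), one of $\beta,\gamma$ lies in $\Psi_k$, and this must be $\gamma$. This proves (a). It also shows that no sum of two roots of $S$ is a root. In particular, $(\beta,\beta')\geq0$ for distinct $\beta,\beta'\in S$.

If the edges $\beta,\beta'$ are disjoint, then $(\beta,\beta')\leq0$, with equality only if no edge of the diagram joins them. If $\beta=\alpha_m+\alpha_i$ and $\beta'=\alpha_m+\alpha_j$, then again $(\beta,\beta')\leq0$, because $(\alpha_m,\alpha_i)$ and $(\alpha_m,\alpha_j)$ are both at most $-\frac12(\alpha_m,\alpha_m)$. So $(\beta,\beta')=0$ in all cases. Then $\beta-\beta'=s_{\beta'}(\beta+\beta')$ is not a root, which proves (b).

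The first assertion of (c) holds because each $\Psi_j$ is closed. We have seen that disjoint edges of $S$ are never joined by an edge of the diagram. Since the diagram is a forest, each component of the subdiagram on $K$ is therefore a star, all of whose edges lie in $S$. If $i,j$ are two leaves of a star with center $m$, then
\[
\alpha_i+(\alpha_m+\alpha_j)=\alpha_j+(\alpha_m+\alpha_i)
\]
is a root. By (a), $\alpha_i$ and $\alpha_j$ have the same label. This proves (c).
\end{proof}

Let $Q$ be the parabolic subgroup whose Levi subgroup $L$ has the simple roots indexed by $K$. Then $S$ consists of roots of $L$, so $e(\bw')=|S\cap R_Q|=0$. By Corollary \ref{finitebase},
\begin{equation}\label{cc}
c_{u,v}^w=c'c'',\qquad\text{where } c':=c_{u',v'}^{w'}(G/Q),\quad c'':=c_{u'',v''}^{w''}(Q/B).
\end{equation}

\begin{lemma}\label{levi}
If some $\alpha_i$ with $i\in K$ has label $3$, then $c''=0$. Otherwise $c''=\prod_{\alpha_i+\alpha_j\in S}(-a_{ij}a_{ji})$.
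\end{lemma}

\begin{proof}
The variety $Q/B$ is a product over the components $C$ of the subdiagram on $K$. Accordingly, $c''$ is a product of constants $c_{u_C,v_C}^{w_C}$. If the label $3$ occurs on $C$, then by Lemma \ref{stars}(c) one of $u_C,v_C$ has no simple inversion, and so equals the identity. Since $l(w_C)>l(u_C)+l(v_C)$, this factor vanishes.

Otherwise $w''=w_{0,Q}$, and $\xi_{w''}$ is the class of the line bundle $\mathcal{L}(-\rho)$ on $Q/B$. Here $\rho$ takes the value $1$ on every simple coroot, and $\mathcal{L}(\rho)$ is ample. Put $y=w_{0,Q}v''$, so that $\cO^{v''}=\cO_y$. Then
\begin{equation}\label{rich}
c''=\chi\bigl(X^{u''}\cap X_y,\ \mathcal{L}(-\rho)\bigr).
\end{equation}
The set $\Phi_y$ is the complement of $\Phi_{v''}$ in the positive roots of $L$, so $\Phi_y=\Phi_{u''}\sqcup S$. By (I2) and Lemma \ref{stars}(b), $y=u''s$, where $s=\prod_{\beta\in S}s_\beta$. The Richardson variety in \eqref{rich} is irreducible of dimension $|S|$.

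By Lemma \ref{stars}(b), the rank one subgroups attached to the roots of $S$ commute. The orbit $Y$ of the base point under their product is isomorphic to $(\mathbb{P}^1)^S$. Writing $U_\beta$ for the root subgroups, $Y$ is the closure of each of the two sets
\[
\prod_{\beta\in S}U_{-\beta}\cdot B/B\qquad\text{and}\qquad\prod_{\beta\in S}U_\beta\cdot sB/B .
\]
Since $u''\beta>0$ for $\beta\in S$, the first description gives $u''Y\subset X^{u''}$ and the second gives $u''Y\subset X_y$. Comparing dimensions, $u''Y=X^{u''}\cap X_y$. Hence
\[
c''=\prod_{\beta\in S}\bigl(1-\langle\rho,\beta^\vee\rangle\bigr).
\]
Write $\beta=\alpha_i+\alpha_j$, with $\alpha_i$ at least as long as $\alpha_j$. Then $\beta=s_i\alpha_j$, so
\[
\beta^\vee=s_i\alpha_j^\vee=\alpha_j^\vee+a_{ij}a_{ji}\,\alpha_i^\vee .
\]
Thus $1-\langle\rho,\beta^\vee\rangle=-a_{ij}a_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}(B)]
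By \eqref{cc} and Lemma \ref{levi}, it remains to show that $c'=1$ when the label $3$ does not occur on $K$. In that case each edge of $S$ has one end labeled $1$ and one end labeled $2$.

The set $\Phi_u\cup S$ is closed, by Lemma \ref{stars}(a) and (b). Its complement is closed as well. Indeed, the complement of $\Phi_u$ is closed, and the only decomposition of a root of $S$ into two positive roots has a summand in $\Phi_u$. By (I1), $\Phi_u\cup S=\Phi_x$ for some $x\in W$. By (I2), $x\in uW_Q$, so $x'=u'$.

Now $\Phi_w=\Phi_x\sqcup\Phi_v$. The main theorem of Francone--Ressayre \cite{FR} states that this condition implies $c_{x,v}^w=1$. Corollary \ref{finitebase}, applied to $(x,v,w)$, gives
\[
1=c'\cdot c_{x'',v''}^{w''}(Q/B).
\]
Both factors are integers and $c'$ is a number of points, so $c'=1$.
\end{proof}

\begin{example}
By Theorem \ref{full}, $\epsilon$ defines a multiplicative filtration of $K(G/B)$. In the associated graded ring, the product of $\cO^u$ and $\cO^v$ has at most one term. Indeed, in a nonzero term $S$ must consist of all the roots $\alpha_i+\alpha_j\notin\Phi_u\cup\Phi_v$ with $\alpha_i\in\Phi_u$ and $\alpha_j\in\Phi_v$. For $SL_3$,
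\[
\cO^{s_1}\cdot\cO^{s_2}=\cO^{s_1s_2}+\cO^{s_2s_1}-\cO^{w_0}.
\]
Here $\epsilon$ equals $-1$ on $s_1$, $s_2$, $s_1s_2$ and $s_2s_1$, and $\epsilon(w_0)=-2$. So the surviving term is $-\cO^{w_0}$. This also shows that the number $2$ in the definition of $\epsilon$ cannot be increased.
\end{example}

\section{Proof of Theorem \ref{vanish}}

We use the following theorem of Brion \cite{Br}. Let $Y\subset G/B$ be a subvariety with rational singularities. Then, for general $g\in G$,
\begin{equation}\label{brion}
H^i\bigl(Y\cap gX_w,\ \cO(-Y\cap g\partial X_w)\bigr)=0\qquad\text{for } i<\dim(Y\cap gX_w).
\end{equation}
Richardson varieties have rational singularities \cite{Br}, so this applies to $Y=g_1X_{w_1}\cap g_2X_{w_2}$.

\begin{proof}[Proof of Theorem \ref{vanish}]
Pulling back to $G/B$ and $Q/B$ preserves both structure constants. It also preserves the hypothesis, by the projection formula. So we may assume $P=B$. We write $\partial$ for $\partial_{\{3\}}$.

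Let $\Omega(Z)$ be the space of rational forms of top degree on the normal variety $Z$ which have at most simple poles along $\partial Z$ and no other poles. By \eqref{brion} and duality,
\[
|c_{u,v}^w|=\dim\operatorname{Hom}\bigl(\cO_Z(-\partial Z),\omega_Z\bigr)=\dim\Omega(Z).
\]
The same formula holds for a general intersection $Z''\subset Q/B$.

Assume $c_{u,v}^w\neq0$. Choose $\eta\in\Omega(Z)$ and a component $Y$ of $Z$ on which $\eta$ is nonzero. The hypothesis says that the general $Z''$ is nonempty. So by Proposition \ref{fiber}, $Y$ maps onto a component $Y'$ of $Z'$. Choose a nonzero rational form $\eta'$ of top degree on $Y'$.

Let $Y_0\subset Y$ be the open set on which $Y$ is smooth and $\partial Y$ is a smooth divisor or empty. Its complement has codimension at least two. Take a general point $z\in Y'\cap V$ and put $F=Y\cap\pi^{-1}(z)$. Then $F\setminus Y_0$ has codimension at least two in $F$. By generic smoothness, both $Y_0$ and $\partial Y\cap Y_0$ are smooth over a neighborhood of $z$.

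The relative form $\eta/\pi^*\eta'$ therefore restricts to a nonzero form of top degree on $F$, with at most simple poles along $F\cap\partial Y$ and no other poles. By Proposition \ref{fiber}, $F$ is a union of connected components of a translate of a general $Z''$, compatibly with the boundaries. Extending the form by zero gives $\Omega(Z'')\neq0$. Hence $c_{u'',v''}^{w''}(Q/B)\neq0$, which proves the theorem.
\end{proof}

\end{document}
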